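\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{conj}[lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{notation}[lemma]{Notation}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\mS}{\mathfrak{S}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\ol}{\overline}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
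\newcommand{\LK}{L_{K(1)}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HP}{\mathrm{HP}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\TPl}{\mathrm{TP}_{\log}}
\newcommand{\TCl}{\mathrm{TC}^{-}_{\log}}
\newcommand{\perf}{\operatorname{perf}}
\newcommand{\pgr}{\operatorname{perf}^{\mathrm{gr}}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\len}{\operatorname{length}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\Acry}{A_{\mathrm{crys}}}
\newcommand{\Bcry}{B_{\mathrm{crys}}}
\newcommand{\Bst}{B_{\mathrm{st}}}
\newcommand{\BdR}{B_{\mathrm{dR}}}

\begin{document}

\title[Semi-stable comparison for non-commutative varieties]{Semi-stable representations and $p$-adic Hodge theory for degenerating non-commutative varieties}
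\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matsumoto proved a crystalline comparison theorem for smooth proper $\sO_K$-linear categories whose geometric generic fibre has a geometric realization. We extend it to categories with semi-stable reduction. For such a category we construct logarithmic Breuil--Kisin modules, and a $(\varphi,N)$-module which depends only on the special fibre. We prove that the $K(1)$-local topological cyclic homology is a semi-stable representation, and that this $(\varphi,N)$-module, with the Hodge filtration of periodic cyclic homology, is its Fontaine module. The same comparison holds for the $K(1)$-local $K$-theory of the generic fibre as soon as the class of the diagonal has a K\"unneth decomposition. Geometric realizability implies this condition, and the condition is necessary if the comparison is to be given by the trace map for the category, its opposite and their tensor product. Matsumoto's theorem follows as the case of good reduction.
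\end{abstract}

\maketitle

\section{Introduction}

This paper proves a semi-stable comparison theorem for non-commutative algebraic varieties. It relates the $K(1)$-local $K$-theory of the generic fibre of a degenerating category to a logarithmic form of the topological periodic homology of its special fibre.

\begin{notation}
Let $K$ be a complete discretely valued field of characteristic $0$ whose residue field $k$ is perfect of characteristic $p$. Put $W=W(k)$, $K_0=W[1/p]$ and $C=\widehat{\ol K}$. Fix a uniformizer $\pi$, with Eisenstein polynomial $E\in\mS=W[[z]]$, and a compatible system $\pi^\flat=(\pi^{1/p^n})_n$. We regard $\Ainf$ as an $\mS$-algebra through the $W$-linear map $z\mapsto[\pi^\flat]$. We write $\xi$ for the image of $E$, and $\mu=[\epsilon]-1$ as usual. We write $\Bst=\Bcry[\ell]$ with $\ell=\log[\pi^\flat]$ and $N=-d/d\ell$, and embed $\Bst$ in $\BdR$ using $\log\pi=0$. Linear categories are small, stable and idempotent complete. The spectra $\THH$, $\TC^-$, $\TP$ and $\TC$ are $p$-completed and defined as in \cite{NS}. We abbreviate $\bK=\LK K$ and $\bT=\LK\TC$.
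\end{notation}

The cohomology theories of $p$-adic Hodge theory have counterparts which are defined for any linear category. By Thomason \cite{Thomason}, $\bK$ is a $2$-periodic form of \'etale cohomology. By Bhatt--Morrow--Scholze \cite{BMS2}, $\TP$ is a $2$-periodic form of crystalline cohomology. Periodic cyclic homology takes the place of de Rham cohomology, and Kaledin \cite{Kaledin} proved that its Hodge spectral sequence degenerates for smooth proper categories in characteristic $0$. With this dictionary in mind, Matsumoto proposed the following statement.

\begin{conj}[{\cite[Conjecture 1.2]{M2}}]\label{conj}
For a smooth proper $\sO_K$-linear category $\sT$ there is a $(\varphi,G_K)$-equivariant isomorphism
\[
\pi_i\TP(\sT_k)\otimes_W\Bcry\simeq\pi_i\bK(\sT_C)\otimes_{\Z_p}\Bcry .
\]
\end{conj}

The main theorem of \cite{M2} proves this when $\sT_C$ has a geometric realization, that is, an admissible embedding into the perfect complexes on a derived scheme whose truncation is separated of finite type. More recently, Matsumoto \cite{M3} treated all smooth proper $K$-linear categories by means of the refined $\TC$ of Efimov and Scholze. He showed that its $K(1)$-localization gives de Rham representations whose filtered modules are the groups $\HP_i$. These representations are therefore potentially semi-stable. Outside the case of good reduction, however, this gives no condition under which they are semi-stable, and it does not compute their Frobenius and monodromy from a special fibre. For schemes, that is the content of the Fontaine--Jannsen conjecture, proved by Tsuji \cite{Tsuji} and refined integrally by \v{C}esnavi\v{c}ius--Koshikawa \cite{CK}. We prove its non-commutative version.

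We first have to say what semi-stable reduction means for a category. Following Olsson's description of logarithmic smoothness \cite{Olsson}, we ask for smoothness over a toric stack. Let $\Lambda$ be a free abelian group of finite rank, and let $\Sigma\subset\Hom(\Lambda,\mathbb R)$ be the convex hull of a non-empty finite subset of $\Hom(\Lambda,\Z)$. Put
\[
h(\lambda)=\max_{s\in\Sigma}s(\lambda),\qquad R=\bigoplus_{\lambda\in\Lambda}\pi^{h(\lambda)}\sO_K\,x^\lambda\subset K[\Lambda].
\]
This is a $\Lambda$-graded $\sO_K$-algebra. If $\Lambda=\Z^{r-1}$ and $h(\lambda)=\max(0,-\lambda_1,\dots,-\lambda_{r-1})$, then $\Sigma$ is a simplex and $R=\sO_K[x_1,\dots,x_r]/(x_1\cdots x_r-\pi)$. For a graded algebra $A$, let $\pgr(A)$ be the category of compact graded $A$-modules.

\begin{defn}\label{def:ss}
A \emph{semi-stable category} of type $\Sigma$ is a $\pgr(R)$-linear category of the form $\sT=\pgr(A)$, where $A$ is a $\Lambda$-graded $\mathbb E_1$-algebra over $R$, such that:
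\begin{itemize}
\item[(S1)] $A$ is smooth and of finite Tor-amplitude over $R$;
\item[(S2)] $\sT$ is proper over $\sO_K$, that is, each $A_\lambda$ is a perfect $\sO_K$-module;
\item[(S3)] multiplication by some power of $p$ on the diagonal bimodule of $\sT$ over $\sO_K$ factors through a perfect bimodule.
\end{itemize}
\end{defn}

The generic fibre $\sT_K=\perf(A_0[1/p])$ is then smooth and proper. For $\Lambda=0$ we recover exactly the smooth proper $\sO_K$-linear categories. Other examples are $\perf(X)$ for a proper strictly semi-stable scheme $X$, and every smooth proper category over such an $X$ (Proposition~\ref{examples}).

\begin{defn}\label{def:kun}
A smooth proper $C$-linear category $\sS$ has a \emph{K\"unneth diagonal} if, for some $m\geq0$, the multiple $p^m[\Delta]$ of the class of its diagonal bimodule lies in the image of
\[
\pi_0\bigl(\bK(\sS^{\op})\,\widehat\otimes_{\bK(C)}\,\bK(\sS)\bigr)\longrightarrow\pi_0\bK(\sS^{\op}\otimes_C\sS).
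\]
It has an \emph{integral} K\"unneth diagonal if one can take $m=0$.
\end{defn}

A geometric realization gives an integral K\"unneth diagonal. The equivariant category of a geometric category under any action of a finite $p$-group also has one, whether or not the action comes from geometry (Proposition~\ref{kunex}).

In Section~\ref{sec2} we define logarithmic invariants $\TCl(\sT/\bS[z])$, $\TPl(\sT/\bS[z])$ and $\TPl(\sT_k)$, which are the usual ones when $\Lambda=0$. Our first result extends \cite[Theorem 1.9]{M2}.

\begin{thm}[Non-commutative logarithmic Breuil--Kisin cohomology]\label{thmA}
Let $\sT$ be a semi-stable category and $i\in\Z$. Put $M_i=\pi_i\TPl(\sT/\bS[z])$ and $\bL_i=\pi_i\bT(\sT_{\sO_C})$.
\begin{itemize}
\item[(1)] There is a natural Breuil--Kisin module $\fM_i$ with $\varphi^*\fM_i\simeq M_i$.
\item[(2)] The $\Z_p$-module $\bL_i$ is finitely generated, and
\[
M_i\otimes_\mS\Ainf[1/\mu]\simeq\bL_i\otimes_{\Z_p}\Ainf[1/\mu].
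\]
\item[(3)] There are isomorphisms $(M_i/z)[1/p]\simeq\pi_i\TPl(\sT_k)[1/p]$ and $(M_i/E)[1/p]\simeq\HP_i(\sT_K/K)$.
\item[(4)] For all $n$, $\len_{\Z_p}(\bL_i)_{\mathrm{tors}}/p^n\leq\len_W(\pi_i\TPl(\sT_k))_{\mathrm{tors}}/p^n$.
\end{itemize}
\end{thm}

The next theorem needs no hypothesis on the generic fibre.

\begin{thm}\label{thmB}
Let $\sT$ be a semi-stable category and $i\in\Z$. Put $D_i=\pi_i\TPl(\sT_k)[1/p]$ and $V_i=\bL_i[1/p]$.
\begin{itemize}
\item[(1)] The space $D_i$ is a finite-dimensional $(\varphi,N)$-module, and there is a Hyodo--Kato isomorphism $D_i\otimes_{K_0}K\simeq\HP_i(\sT_K/K)$. For fixed $K$, $\pi$ and $\Sigma$, the triple $(D_i,\varphi,N)$ depends only on the $\pgr(R/\pi)$-linear category $\sT_k$. If $\Lambda=0$, then $N=0$.
\item[(2)] The representation $V_i$ is semi-stable. There is an isomorphism
\[
D_i\otimes_{K_0}\Bst\simeq V_i\otimes_{\Q_p}\Bst
\]
compatible with $G_K$, $\varphi$, $N$ and, over $\BdR$, with the filtrations.
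\item[(3)] The $\Z_p[G_K]$-module $\bL_i$ depends only on $\sT_K$.
\end{itemize}
\end{thm}

From this we deduce the comparison with algebraic $K$-theory.

\begin{thm}[Main Theorem]\label{main}
Let $\sT$ be a semi-stable category such that $\sT_C$ has a K\"unneth diagonal; for instance, $\sT_C$ may have a geometric realization. Then for every $i\in\Z$ the cyclotomic trace induces an isomorphism
\[
\pi_i\TPl(\sT_k)\otimes_W\Bst\simeq\pi_i\bK(\sT_C)\otimes_{\Z_p}\Bst
\]
compatible with $G_K$, $\varphi$, $N$ and the filtrations. If the K\"unneth diagonal is integral, then $\pi_i\bK(\sT_C)\simeq\bL_i$. If $\Lambda=0$, the isomorphism descends to $\Bcry$, and Conjecture~\ref{conj} holds for $\sT$.
\end{thm}

\begin{remark}
We do not prove Conjecture~\ref{conj} for every $\sT$, since we do not know whether every smooth proper $C$-linear category has a K\"unneth diagonal. The hypothesis is sharp in the following sense: it holds if and only if the trace map is a rational equivalence for $\sT$, $\sT^\op$ and $\sT^\op\otimes\sT$ (Corollary~\ref{iff}). A K\"unneth hypothesis already appears, for good reduction, in \cite{M1}. For $\Lambda=0$, the rational content of Theorem~\ref{thmB} is known from \cite{M2,M3}; the independence of the model is attributed in \cite{M3} to a talk of Scholze. Our proofs do not use \cite{M3}.
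\end{remark}

\begin{remark}
Let $\sT=\perf(X)$ with $X$ proper and strictly semi-stable. Theorem~\ref{main} and the theorems of Thomason and Tsuji identify $D_i$ with the periodized Hyodo--Kato cohomology $\bigoplus_nH^{2n-i}_{\mathrm{HK}}(X_k)(n)$.
\end{remark}

The comparison maps in \cite{M2} are equivalences because they are monoidal transformations evaluated on dualizable objects. A semi-stable category is in general dualizable neither over $\sO_K$, where it is not smooth, nor over $\pgr(R)$, where it is not proper. So other arguments are needed. In Section~\ref{sec2} we obtain the Frobenius isomorphism from a form of Kaledin's Cartier isomorphism over a perfect ring. In Section~\ref{sec3} we pass to an infinite root category and show that $K(1)$-localization does not see the logarithmic structure. In Section~\ref{sec4} we determine the Galois representation and its monodromy. For logarithmic schemes, Hochschild homology relative to Artin fans is studied in \cite{HHL}, and logarithmic $\TC$ is related to infinite root stacks in \cite{BLMP}; our definitions follow the same ideas.

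\section{Non-commutative version of logarithmic Breuil--Kisin cohomology}\label{sec2}

\subsection{Semi-stable categories}
Call a bimodule \emph{perfect up to isogeny} if multiplication by some power of $p$ on it factors through a perfect bimodule. Equivalently, it is killed by a power of $p$ in the Verdier quotient by the perfect bimodules. Such bimodules therefore form a thick subcategory.

\begin{prop}\label{examples}
\begin{itemize}
\item[(1)] Let $X$ be a proper flat regular $\sO_K$-scheme whose special fibre is a reduced strict normal crossings divisor. Every smooth proper $\perf(X)$-linear category is semi-stable.
\item[(2)] Semi-stable categories are closed under opposites, under tensor products over $\sO_K$, and under passage to admissible subcategories that are stable under the grading shifts.
\end{itemize}
\end{prop}

\begin{proof}
(1) Let $X_1,\dots,X_r$ be the components of $X_k$, and take $R=\sO_K[x_1,\dots,x_r]/(x_1\cdots x_r-\pi)$. The canonical sections of the line bundles $\sO(X_j)$ define an equivariant map
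\[
\widetilde X=\Spec_X\bigoplus_{\lambda\in\Z^{r-1}}\sO\Bigl(\sum_j\lambda_jX_j\Bigr)\longrightarrow\Spec R .
\]
This map is smooth. Indeed, $X$ is locally smooth over $\sO_K[y_j:j\in J]/(\prod_J y_j-\pi)$ for a subset $J\subset\{1,\dots,r\}$. For this standard scheme, $\widetilde X$ is a torus torsor over the open subset of $\Spec R$ where the $x_j$ with $j\notin J$ are invertible.

Let $\sT$ be smooth and proper over $\perf(X)$. It has a generator $G$, and we put $A=\bigoplus_\lambda\Hom(G,G(\sum\lambda_jX_j))$. Then $\sT=\pgr(A)$ and $\perf(A)=\sT\otimes_{\perf(X)}\perf(\widetilde X)$. The latter category is smooth over $\widetilde X$, hence over $R$. Since $A$ is the complex of sections of a perfect complex on $\widetilde X$, it has finite Tor-amplitude over $R$. This gives (S1), and (S2) holds because $X$ is proper.

By Thomason's extension theorem, there is a map from a perfect complex on $X\times_{\sO_K}X$ to $\sO_\Delta\oplus\sO_\Delta[1]$ which is an equivalence on the generic fibre. Its cone is coherent and supported on the special fibre, so it is killed by a power of $p$. Thus $\sO_\Delta$ is perfect up to isogeny. Since $\sT$ is smooth over $X$, its diagonal lies in the thick subcategory generated by the bimodules $D\otimes_{X\times X}\sO_\Delta$ with $D$ perfect. This gives (S3).

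(2) The first two cases are given by $A^\op$, of type $\Sigma$, and by $A\otimes_{\sO_K}A'$, of type $\Sigma\times\Sigma'$. An admissible subcategory stable under the shifts is a $\pgr(R)$-linear retract of $\sT$. So it inherits a generator, smoothness, (S2) and (S3). The graded endomorphism algebra of its generator lies in the thick subcategory of graded $R$-modules generated by the shifts of $A$, so it has finite Tor-amplitude.
\end{proof}

From now on $\sT=\pgr(A)$ is a semi-stable category.

\subsection{Logarithmic topological Hochschild homology}
Put $\Gamma=\Lambda[1/p]$ and
\[
P=\{(\lambda,n)\in\Lambda\oplus\Z:n\geq h(\lambda)\},\qquad
P_\infty=\{(\gamma,s)\in\Gamma\oplus\Z[1/p]:s\geq h(\gamma)\}.
\]
The monoid $P$ is finitely generated and $P_\infty=\bigcup_np^{-n}P$. Writing $z$ for $(0,1)\in P$, we have $R=\sO_K\otimes_{\bS[z]}\bS[P]$. We also put
\[
R_\infty=\bigoplus_{\gamma\in\Gamma}\pi^{h(\gamma)}\sO_C\,x^\gamma=\sO_C\otimes_{\bS[z^{1/p^\infty}]}\bS[P_\infty],\qquad A_\infty=A\otimes_RR_\infty .
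\]
The group $G_K$ acts on $R_\infty\subset C[\Gamma]$ through $C$. This action is graded and $R$-linear, so $G_K$ acts on $A_\infty$.

If an $\mathbb E_1$-ring $B$ is graded by a torsion-free abelian group, then $\THH(B)$ is graded, and the cyclotomic Frobenius multiplies degrees by $p$. The construction in \cite[Appendix A]{AMMN} applies unchanged. In particular, the degree zero part $\THH(B)_0$ is a direct summand of $\THH(B)$ as a cyclotomic spectrum. Next, the augmentation $\THH(\bS[P])\to\bS[P]$ is a map of graded cyclotomic rings, where the Frobenius of $\bS[P]$ comes from multiplication by $p$ on $P$. As in \cite[Construction 11.5]{BMS2}, this holds because the augmentation is induced by the map from the cyclic bar construction of $P$ to its set of components. Hence $\THH(A/\bS[P])$ is a graded cyclotomic spectrum.

\begin{defn}
For an $\sO_C$-algebra $S$, put
\[
H=\THH(A/\bS[P])_0,\qquad H_k=H\otimes_{\bS[z]}\bS,\qquad H_S=\THH(A_\infty\otimes_{\sO_C}S)_0 .
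\]
We write $\TCl(\sT/\bS[z])=H^{hS^1}$ and $\TPl(\sT/\bS[z])=H^{tS^1}$. We define $\TCl$ and $\TPl$ of $\sT_k$ and of $\sT_S$ in the same way from $H_k$ and $H_S$.
\end{defn}

By graded Morita invariance, these spectra do not depend on the choice of $A$. Moreover, $H_k$ is the degree zero part of $\THH$ of $A_k=A\otimes_{\sO_K}k$ relative to $\bS[P]\otimes_{\bS[z]}\bS$, so it depends only on $\sT_k$.

We recall the coefficient rings from \cite[Propositions 6.2, 6.3 and 11.10]{BMS2}:
\[
\pi_*\TC^-(\sO_K/\bS[z])=\mS[u,v]/(uv-E),\qquad\pi_*\TP(\sO_K/\bS[z])=\mS[v^{\pm1}],
\]
with $|u|=2$ and $|v|=-2$. The map $\can$ inverts $v$. The Frobenius is $\varphi$-linear and sends $u$ to $v^{-1}$. Also $\pi_*\THH(\sO_K/\bS[z])=\sO_K[u]$. The corresponding rings for $\sO_C$, $k$ and $\ol k$ are obtained by extending scalars from $\mS$ to $\Ainf$, $W$ and $W(\ol k)$.

\subsection{Perfect modules and base change}

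\begin{prop}\label{perfect}
The object $H$ lies in the thick subcategory generated by the unit in the category of $\THH(\sO_K/\bS[z])$-modules with $S^1$-action.
\end{prop}

\begin{proof}
The functor $Z\mapsto\THH(A/\bS[P];Z)_0$ is exact on graded $A\otimes_RA^\op$-modules. We have
\[
\THH(A/\bS[P];A\otimes_RA)\simeq\THH(R/\bS[P])\otimes_RA\simeq\THH(\sO_K/\bS[z])\otimes_{\sO_K}A .
\]
By (S2), each graded piece of this module is perfect over $\THH(\sO_K/\bS[z])$. By (S1), the underlying module of $H$ is therefore perfect, so $H$ is dualizable. Now apply \cite[Theorem 2.15]{AMN}: over a connective $\mathbb E_\infty$-ring with $S^1$-action whose homotopy ring is even, regular and noetherian of finite dimension, dualizable modules lie in the thick subcategory generated by the unit.
\end{proof}

It follows that $(-)^{hS^1}$, $(-)^{tS^1}$ and $(-)^{tC_p}$, applied to $H$, commute with extension of scalars. We use this without further comment.

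\begin{prop}\label{basechange}
\begin{itemize}
\item[(1)] For an $\sO_C$-algebra $S$ there is an equivalence of cyclotomic spectra $H_S\simeq H\otimes_{\THH(\sO_K/\bS[z])}\THH(S)$.
\item[(2)] The map $H\to H_{\ol k}$ is $G_K$-invariant.
\item[(3)] We have $H/u\simeq\HH(A/R)_0$ and $(H/u)[1/p]\simeq\HH(\sT_K/K)$. The resulting map $H_{\sO_C}\to\HH(\sT_K/K)\otimes_KC$ is $G_K$-equivariant.
\end{itemize}
\end{prop}

\begin{proof}
(1) The ring $\F_p[P_\infty]$ is perfect, so $\THH(\bS[P_\infty])\to\bS[P_\infty]$ is a $p$-adic equivalence, as in \cite[Proposition 11.7]{BMS2}. The same holds for $\bS[z^{1/p^\infty}]$. Hence, after $p$-completion,
\begin{align*}
\THH(A_\infty\otimes_{\sO_C}S)&\simeq\THH(A_\infty\otimes_{\sO_C}S/\bS[P_\infty])\\
&\simeq\THH(A/\bS[P])\otimes_{\THH(R/\bS[P])}\bigl(\THH(S)\otimes_{\bS[z^{1/p^\infty}]}\bS[P_\infty]\bigr).
\end{align*}
Only the part of the last factor in degrees $\Lambda\subset\Gamma$ contributes to degree zero. Since $h(\Lambda)\subset\Z$, that part is $\THH(S)\otimes_{\bS[z]}\bS[P]$. As $\THH(R/\bS[P])=\THH(\sO_K/\bS[z])\otimes_{\bS[z]}\bS[P]$, the claim follows.

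(2) An element of $G_K$ multiplies $\pi^sx^\gamma$ by a $p$-power root of unity, and such roots reduce to $1$ in $\ol k$. So $G_K$ acts on $R_\infty\otimes_{\sO_C}\ol k$ fixing both $R$ and $P_\infty$. The claim follows from the description of $H_{\ol k}$ relative to $\bS[P_\infty]$.

(3) Reduction modulo $u$ is base change along $\THH(R/\bS[P])\to R$, so $H/u$ is the $p$-completion of $\HH(A/R)_0$. The latter is perfect over $\sO_K$ by the argument of Proposition~\ref{perfect}, hence already complete. Since $A[1/p]=A_0\otimes_{\sO_K}K[\Lambda]$, inverting $p$ gives $\HH(\sT_K/K)$. The last map is the composite of equivariant maps
\[
\THH(A_\infty)_0\to\HH(A_\infty/R_\infty)_0\to\HH(A_0\otimes_{\sO_K}C[\Gamma]/C[\Gamma])_0 .\qedhere
\]
\end{proof}

\subsection{The Breuil--Kisin module of a semi-stable category}
The next lemma is a form of Kaledin's non-commutative Cartier isomorphism \cite{Kaledin}; see \cite{Mathew} for the smooth proper case in the language of $\THH$. We need it without properness.

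\begin{lemma}\label{segal}
Let $S$ be a perfect $\F_p$-algebra, and let $B$ be a smooth $\mathbb E_1$-algebra over $S$ of finite Tor-amplitude. Then $\varphi\colon\THH(B)[1/u]\to\THH(B)^{tC_p}$ is an equivalence.
\end{lemma}

\begin{proof}
Let $Z$ be a $B\otimes_SB^\op$-module. The Tate diagonal, applied to each term of the cyclic bar construction, gives a Frobenius with coefficients \cite{KMN}. It is semilinear for the Frobenius of $\THH(\F_p)$, which sends $u$ to a unit. We obtain a map
\[
\varphi_{B,Z}\colon\THH(B;Z)[1/u]\longrightarrow\THH(B;Z^{\otimes_Bp})^{tC_p}.
\]
It is natural in the pair $(B,Z)$, and it equals $\varphi$ for $Z=B$. Both sides are exact in $Z$; for the target this is the argument of \cite[Proposition III.1.1]{NS}.

First let $B=S$. For $Z=S$ the map is an equivalence by \cite[Proposition 6.2]{BMS2}, and so it is for finite free $Z$. For flat $Z$, put $Y=\THH(S;Z^{\otimes_Sp})$. The class $u\in\pi_2\TC^-(\F_p)$ acts equivariantly on $Y$, and $Y/u=Z^{\otimes_Sp}$ is discrete because $\HH(S/\F_p)=S$. The canonical image of $u$ in $\pi_2\THH(\F_p)^{tC_p}$ is $pv^{-1}=0$. Hence $Y^{tC_p}$ is a natural retract of $(Y/u)^{tC_p}$. The Tate construction commutes with filtered colimits of discrete modules, so the target of $\varphi_{S,Z}$ commutes with filtered colimits of flat modules $Z$. By Lazard's theorem, $\varphi_{S,Z}$ is an equivalence for flat $Z$. By exactness, it is one for every $Z$ of finite Tor-amplitude, in particular for $Z=B$.

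For general $B$, smoothness reduces us to $Z=B\otimes_SB$. For any $S$-module $L$ there is an equivalence $\THH(B;B\otimes_SL\otimes_SB)\simeq\THH(S;L\otimes_SB)$. Taking $L=S$ and $L=B^{\otimes_S(p-1)}$, we see that the map of pairs $(S,B)\to(B,B\otimes_SB)$, $b\mapsto b\otimes1$, induces equivalences on sources and on targets. It thus identifies $\varphi_{B,B\otimes_SB}$ with $\varphi_{S,B}$.
\end{proof}

Recall that a Breuil--Kisin module is a finitely generated $\mS$-module $\fM$ with an isomorphism $(\varphi^*\fM)[1/E]\simeq\fM[1/E]$. For such a module, $\fM[1/p]$ is free over $\mS[1/p]$ \cite[Proposition 4.3]{BMS1}.

\begin{thm}\label{BK}
For every $i$, the module $\fM_i=\pi_i(\TCl(\sT/\bS[z])[1/u])$ is a Breuil--Kisin module, and the cyclotomic Frobenius induces an isomorphism $\varphi^*\fM_i\simeq M_i$.
\end{thm}

\begin{proof}
Finite generation follows from Proposition~\ref{perfect}. Consider the map of perfect $\TP(\sO_K/\bS[z])$-modules
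\begin{equation}\label{linfrob}
H^{hS^1}\otimes_{\TC^-(\sO_K/\bS[z]),\varphi}\TP(\sO_K/\bS[z])\longrightarrow H^{tS^1}.
\end{equation}
By Nakayama's lemma, it is an equivalence if it becomes one modulo $(p,z)$. This can be checked after base change to $\THH(\ol k)^{tC_p}$, whose homotopy ring is $\ol k[v^{\pm1}]$. By Proposition~\ref{basechange}(1), the base change is $\varphi\colon H_{\ol k}[1/u]\to H_{\ol k}^{tC_p}$.

The ring $S=R_\infty\otimes_{\sO_C}\ol k=\ol k[P_\infty]/(z^{1/p^\infty})$ is perfect, and $B=A\otimes_RS$ is smooth of finite Tor-amplitude over $S$. Since $H_{\ol k}$ is a cyclotomic summand of $\THH(B)$, Lemma~\ref{segal} shows that \eqref{linfrob} is an equivalence. As $\varphi\colon\mS\to\mS$ is flat, we get $\varphi^*\fM_i\simeq M_i$. Finally, $E=uv$ gives $M_i[1/E]=\pi_i(H^{hS^1})[1/E]=\fM_i[1/E]$.
\end{proof}

\subsection{The comparison of $\TPl(\sT/\bS[z])$ with $\TPl(\sT_k)$ and $\HP(\sT_K/K)$}

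\begin{prop}\label{special}
The map $M_i/z\to\pi_i\TPl(\sT_k)$ is injective, and its cokernel has finite length. After inverting $p$, it identifies the Frobenius with $\varphi\circ\can^{-1}$. Moreover, $(M_i/E)[1/p]\simeq\HP_i(\sT_K/K)$.
\end{prop}

\begin{proof}
The map $H\to H_k=H/z$ is cyclotomic, and it gives exact sequences
\[
0\to M_i/z\to\pi_i\TPl(\sT_k)\to M_{i-1}[z]\to0 .
\]
The last term is finitely generated over $W$. It is $p$-power torsion because $M_{i-1}[1/p]$ is free. For the last claim, use the analogous sequence for $H^{tS^1}/E=(H/u)^{tS^1}$ and Proposition~\ref{basechange}(3).
\end{proof}

\section{Breuil--Kisin modules and $K(1)$-local $K$-theory}\label{sec3}

We use three facts from Bhatt--Clausen--Mathew \cite[Theorem 2.16, Corollary 1.3 and \S2]{BCM}.
\begin{itemize}
\item[(K1)] For a $\Z$-linear category $\sS$, the map $\bK(\sS)\to\bK(\sS[1/p])$ is an equivalence.
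\item[(K2)] The trace induces $\bK(C)\simeq\bK(\sO_C)\simeq\bT(\sO_C)$, with homotopy ring $\Z_p[\beta^{\pm1}]$.
\item[(K3)] The map $\can\colon\LK\TC^-(\sO_C)\to\LK\TP(\sO_C)$ is an equivalence, and the homotopy ring of these spectra is $W(C^\flat)[v^{\pm1}]$.
\end{itemize}
By (K1), every $\sO_C$-linear category $\sS$ has a trace map $\tr\colon\bK(\sS_C)\to\bT(\sS)$. Since $\bT$ and the trace are lax symmetric monoidal, evaluation of functors gives homomorphisms
\begin{equation}\label{action}
\pi_0\bK(\Fun(\sS,\sS'))\longrightarrow[\bT(\sS),\bT(\sS')]
\end{equation}
which respect composition and send $[f]$ to $\bT(f)$. Here $\Fun$ denotes exact linear functors.

\subsection{Categories saturated up to isogeny}
Call an $\sO_C$-linear category \emph{saturated up to isogeny} if it is proper and its diagonal is perfect up to isogeny. Its generic fibre is then smooth and proper. By (S2) and (S3), $\sT_{\sO_C}$ is such a category.

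\begin{prop}\label{isogeny}
Let $\sS$ and $\sS'$ be saturated up to isogeny.
\begin{itemize}
\item[(1)] The map $\bK(\Fun(\sS,\sS'))\to\bK(\Fun(\sS_C,\sS'_C))$ is an equivalence. Hence every equivalence $\sS_C\simeq\sS'_C$ induces an equivalence $\bT(\sS)\simeq\bT(\sS')$. If it is the generic fibre of $f\colon\sS\to\sS'$, the induced map is $\bT(f)$.
\item[(2)] If $\sS_C$ has a K\"unneth diagonal with exponent $m$, there is a map $s\colon\bT(\sS)\to\bK(\sS_C)$ with $s\circ\tr=p^m$ and $\tr\circ s=p^m$.
\end{itemize}
\end{prop}

\begin{proof}
(1) View functors as bimodules. Since $\sS$ is proper, the category $\sS^\op\otimes\sS'$ of perfect bimodules is contained in $\Fun(\sS,\sS')$. Suppose that $p^c$ on $\id_\sS$ factors through the perfect bimodule $D$. For any $f\in\Fun(\sS,\sS')$, multiplication by $p^c$ on $f$ then factors through the perfect bimodule $f\circ D$. So the inclusion $\sS^\op\otimes\sS'\subset\Fun(\sS,\sS')$ is an equivalence after inverting $p$. By (K1) it is a $\bK$-equivalence. So is $\sS^\op\otimes\sS'\to\sS_C^\op\otimes\sS'_C=\Fun(\sS_C,\sS'_C)$, and the first claim follows. The others follow by applying \eqref{action} to the classes of an equivalence and of its inverse.

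(2) By the proof of (1), the class $p^m[\id_\sS]$ is the image of some $\eta\in\pi_0(\bK(\sS^\op)\widehat\otimes\bK(\sS))$, with tensor products over $\bK(\sO_C)$. Let $s$ be the composite
\[
\bT(\sS)\xrightarrow{1\otimes\eta}\bT(\sS)\widehat\otimes\bK(\sS^\op)\widehat\otimes\bK(\sS)\longrightarrow\bT(\sO_C)\widehat\otimes\bK(\sS)\simeq\bK(\sS).
\]
The second map comes from $\Hom\colon\sS\otimes\sS^\op\to\perf(\sO_C)$, and the equivalence is (K2). Both $s\circ\tr$ and $\tr\circ s$ are the action of the image of $\eta$ in $\pi_0\bK(\Fun(\sS,\sS))$, which is $p^m[\id_\sS]$.
\end{proof}

\subsection{The infinite root category}
Let $\sT_\infty=\pgr(A_\infty)$ be the category of compact $\Gamma$-graded modules. Extension of scalars gives a $G_K$-equivariant functor $\sT_{\sO_C}\to\sT_\infty$. It is an equivalence on generic fibres, because $R_\infty[1/p]=C[\Gamma]$.

Fix a basis of $\Lambda$. Choose $e\geq0$ such that $p^ex^\delta\in R_\infty$ whenever all coordinates of $\delta\in\Gamma$ lie in $[-1,1]$. This is possible because $h$ is bounded on bounded sets.

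\begin{lemma}\label{rootsat}
The category $\sT_\infty$ is saturated up to isogeny.
\end{lemma}

\begin{proof}
By (S1), $A$ and $A_\infty$ are bounded. Let $\gamma\in p^{-n}\Lambda$ and $L=K(\pi^{1/p^n})$. The part of $R_\infty$ in degrees $\gamma+\Lambda$ is $Q\otimes_{\sO_L}\sO_C$, where $Q=\bigoplus_{\gamma'\in\gamma+\Lambda}\pi^{h(\gamma')}\sO_Lx^{\gamma'}$. The module $Q$ is finitely generated over the noetherian ring $R$, since $\Z[p^{-n}P]$ is finite over $\Z[P]$. Resolving $Q$ by finite graded free modules and using (S2), we see that $(A\otimes_RQ)_\gamma$ has finitely generated homotopy groups. It is bounded by (S1), hence perfect over $\sO_L$. Its base change to $\sO_C$ is $(A_\infty)_\gamma$. So $\sT_\infty$ is proper.

Let $\Delta$ and $\Delta_\infty$ be the diagonals of $\sT$ and $\sT_\infty$. By (S3) there are maps $a\colon\Delta\to D$ and $b\colon D\to\Delta$ with $D$ perfect and $ba=p^c$. Let $D'$ be the cone of $p^c-ab\colon D\to D$. The map $b$ extends over $D'$. Together with the composite $D'\to D[1]\to\Delta[1]$, this gives a map $D'\to\Delta\oplus\Delta[1]$. After inverting $p$ in the groups of morphisms, $p^{-c}ab$ is a projector onto $\Delta$, so this map becomes invertible. Its cone $Z$ is therefore killed by a power of $p$.

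Let $D'_\infty$ be the perfect $\sT_\infty$-bimodule induced from $D'$, and let $Z_\infty$ be the cone of the induced map $D'_\infty\to\Delta_\infty\oplus\Delta_\infty[1]$. It suffices to show that a power of $p$ kills $Z_\infty$.

Bimodules over $\sT_\infty$ are $\Gamma^2$-graded modules over $A'=A_\infty^\op\otimes_{\sO_C}A_\infty$. This algebra is bounded, and smooth over the discrete ring $R'=R_\infty\otimes_{\sO_C}R_\infty$. In particular $Z_\infty$ is bounded. In degrees $\Lambda^2$ it agrees with $Z\otimes_{\sO_K}\sO_C$. Every degree in $\Gamma^2$ can be moved into $\Lambda^2$ by adding a pair $(\delta,\delta')$ with coordinates in $[-1,1]$. Multiplying by $p^ex^\delta\otimes p^ex^{\delta'}$ and then by $p^ex^{-\delta}\otimes p^ex^{-\delta'}$, we see that $p^{4e}$ on any graded piece of $Z_\infty$ factors through a piece of degree in $\Lambda^2$. Hence a single power of $p$ kills $\pi_*Z_\infty$. By the finite Postnikov filtration, a power of $p$ kills $Z_\infty$ as a graded $R'$-module. By smoothness, the $A'$-module $Z_\infty$ lies in the thick subcategory generated by the grading shifts of $A'\otimes_{R'}Z_\infty$. So it is killed by a power of $p$ as an $A'$-module too.
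\end{proof}

\subsection{The comparison between $\bT(\sT_{\sO_C})$ and logarithmic $\TC$}
The group $\Gamma$ acts on $\sT_\infty$ by shifting the grading, and the forgetful functor $\sT_\infty\to\perf(A_\infty)$ is invariant. It induces an equivalence of cyclotomic spectra
\begin{equation}\label{coinv}
\THH(\sT_\infty)_{h\Gamma}\simeq\THH(A_\infty)_0=H_{\sO_C}.
\end{equation}
To see this, compute $\THH(\sT_\infty)$ with the generators $A_\infty(\gamma)$. The $n$-th term of the cyclic bar construction is a sum over $(\gamma_0,\dots,\gamma_n)\in\Gamma^{n+1}$. The group $\Gamma$ permutes the summands freely, and the quotient is the degree zero part of $A_\infty^{\otimes(n+1)}$.

\begin{thm}\label{logcomp}
The $G_K$-equivariant maps
\[
\bT(\sT_{\sO_C})\longrightarrow\bT(\sT_\infty)\longrightarrow\LK\TC(H_{\sO_C})
\]
are equivalences.
\end{thm}

\begin{proof}
The first map is an equivalence by Lemma~\ref{rootsat} and Proposition~\ref{isogeny}(1).

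For the second, we must take into account that $\LK\TC$ does not commute with infinite sums. Call a cyclotomic spectrum $Y$ \emph{negligible} if $\LK\TC(\bigoplus_\N Y)=0$. Negligible objects form a thick subcategory which is stable under $Y\mapsto\bigoplus_\N Y$. Put $X=\THH(\sT_\infty)$. By \eqref{coinv}, it suffices to show that the fibre of $X\to X_{h\Gamma}$ is negligible.

Let $\gamma_0$ be a basis vector of $\Lambda$, and put $\gamma_n=p^{-n}\gamma_0$ and $\Gamma'=\Z[1/p]\gamma_0$. Write $\tau_n$ for the shift by $\gamma_n$. The fibre of $X\to X_{h\Z\gamma_n}$ is $X$, mapping to $X$ by $1-\tau_n$. The transition map from the $n$-th fibre to the next is $\sum_{j=0}^{p-1}\tau_{n+1}^j$, as one checks in the universal case $X=\bS[\Gamma']$. So the fibre $Y$ of $X\to X_{h\Gamma'}$ is the cofibre of the endomorphism
\begin{equation}\label{telescope}
1-\sigma\circ(1+\tau+\dots+\tau^{p-1})\quad\text{of}\quad\bigoplus_{n\in\N}X ,
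\end{equation}
where $\sigma$ raises $n$ by one and $\tau=\bigoplus_n\tau_{n+1}$.

The same formula describes $\bigoplus_\N Y$, with $\bigoplus_nX$ replaced by $\THH(\sS)$ for $\sS=\bigoplus_{\N\times\N}\sT_\infty$. There $\tau$ is induced by an autoequivalence of $\sS$. Multiplication by the elements $p^ex^{\pm\gamma_{n+1}}$ defines natural transformations $\id\to\tau$ and $\tau\to\id$. Both composites are $p^{2e}$, where $e$ does not depend on $n$. So $\tau\simeq\id$ in $\Fun(\sS,\sS)[1/p]$. By (K1), $[\tau]=[\id]$ in $\pi_0\bK(\Fun(\sS,\sS))$, and by \eqref{action} we get $\bT(\tau)=\id$. Thus \eqref{telescope} induces $1-p\sigma$ on the $p$-complete spectrum $\bT(\sS)$. This is an equivalence, so $Y$ is negligible.

Finally, let $\Gamma''$ be the $\Z[1/p]$-span of some of the other basis vectors. The fibre of $X_{h\Gamma''}\to X_{h(\Gamma'\oplus\Gamma'')}$ is $Y_{h\Gamma''}$. It is negligible, because $B\Gamma''$ has a countable finite-dimensional CW model. Adding one basis vector at a time proves the theorem.
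\end{proof}

The map $\mS\to\Ainf$ is flat \cite[Lemma 4.30]{BMS1}, so Proposition~\ref{basechange}(1) gives $\pi_i\TPl(\sT_{\sO_C})=M_i\otimes_\mS\Ainf$. In particular, this module has a semilinear action of $G_K$ which commutes with the Frobenius.

\begin{thm}\label{etale}
The $\Z_p$-module $\bL_i=\pi_i\bT(\sT_{\sO_C})$ is finitely generated. There is a $(\varphi,G_K)$-equivariant isomorphism $\bL_i\otimes_{\Z_p}W(C^\flat)\simeq M_i\otimes_\mS W(C^\flat)$, which restricts to
\begin{equation}\label{mucomp}
\bL_i\otimes_{\Z_p}\Ainf[1/\mu]\simeq M_i\otimes_\mS\Ainf[1/\mu].
\end{equation}
\end{thm}

\begin{proof}
By (K3) and Proposition~\ref{perfect}, $\can$ identifies the $K(1)$-localizations of $\TCl(\sT_{\sO_C})$ and $\TPl(\sT_{\sO_C})$. Their $i$-th homotopy group is $M_i\otimes_\mS W(C^\flat)$, on which $\varphi$ is bijective by Theorem~\ref{BK}. Since $C^\flat$ is algebraically closed, $\varphi-1$ is surjective on this module, the kernel is finitely generated over $\Z_p$, and the module is the scalar extension of the kernel. By Theorem~\ref{logcomp}, the kernel is $\bL_i$.

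Now $M_i\otimes_\mS\Ainf$ is the Breuil--Kisin--Fargues module attached to $\fM_i$ in \cite[Proposition 4.32]{BMS1}. For any such module $M$, \cite[Lemma 4.26]{BMS1} states that $M[1/\mu]=(M\otimes W(C^\flat))^{\varphi=1}\otimes_{\Z_p}\Ainf[1/\mu]$ inside $M\otimes W(C^\flat)$. This is \eqref{mucomp}.
\end{proof}

\subsection{The comparison between $\bT(\sT_{\sO_C})$ and $\bK(\sT_C)$}

\begin{cor}\label{iff}
The category $\sT_C$ has a K\"unneth diagonal if and only if $\tr\colon\bK(\sS_C)[1/p]\to\bT(\sS_{\sO_C})[1/p]$ is an equivalence for $\sS=\sT$, $\sT^\op$ and $\sT^\op\otimes\sT$. If the K\"unneth diagonal is integral, then $\bK(\sT_C)\simeq\bT(\sT_{\sO_C})$.
\end{cor}

\begin{proof}
Having a K\"unneth diagonal is preserved by opposites and tensor products. So the forward implication and the last claim follow from Proposition~\ref{isogeny}(2).

For the converse, note that the module $H$ of a tensor product is the tensor product of the modules $H$ of the factors. By Proposition~\ref{perfect}, $\LK\TPl((-)_{\sO_C})$ satisfies the K\"unneth formula. By Theorem~\ref{etale}, it is the base change of $\bT((-)_{\sO_C})$ along the faithfully flat map $\bT(\sO_C)\to\LK\TP(\sO_C)$. So $\bT((-)_{\sO_C})$ satisfies the K\"unneth formula as well. Hence, after inverting $p$, the class $\tr[\Delta]$ is a finite sum of external products. Lift the factors to $K$-theory, and use the injectivity of the trace for $\sT^\op\otimes\sT$.
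\end{proof}

\begin{prop}\label{kunex}
Let $\sG$ be a $C$-linear category with a geometric realization, and let a finite $p$-group $G$, possibly trivial, act $C$-linearly on $\sG$. Every smooth proper admissible subcategory of $\sG^{hG}$ has an integral K\"unneth diagonal.
\end{prop}

\begin{proof}
The K\"unneth map for $\bK$ is an equivalence for any two categories with geometric realizations \cite[Proposition 2.15]{M2}, in particular for $(\sG^\op,\sG)$. For any $C$-linear category $\sS$ with an action of a finite $p$-group $G$, we have $\bK(\sS^{hG})\simeq\bK(\sS)^{hG}$ by \cite[Theorem B]{CMNN}. In characteristic zero we have $\sS_{hG}\simeq\sS^{hG}$, and $K(1)$-local Tate constructions vanish. So the assembly map $\bK(\sS)_{hG}\to\bK(\sS_{hG})$ is a $K(1)$-local equivalence. Taking $G\times G$-coinvariants of the K\"unneth map for $(\sG^\op,\sG)$, we get the K\"unneth formula for $((\sG^{hG})^\op,\sG^{hG})$. It passes to admissible subcategories, since these are retracts.
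\end{proof}

\section{Monodromy and semi-stable representations}\label{sec4}

Fix $i$, and put $V=\bL_i[1/p]$ and $\widehat M=M_i\otimes_\mS\Ainf[1/p]$. The module $\widehat M$ is finite free, and $\widehat M[1/\mu]=V\otimes\Ainf[1/p\mu]$ by \eqref{mucomp}. Let $\breve K_0=W(\ol k)[1/p]$. By Propositions~\ref{basechange} and \ref{special}, there are $G_K$-equivariant isomorphisms
\begin{align}
\widehat M/\xi&\simeq\HP_i(\sT_K/K)\otimes_KC,\label{dRfibre}\\
\widehat M\otimes_{\Ainf}W(\ol k)&\simeq D_i\otimes_{K_0}\breve K_0,\label{crysfibre}
\end{align}
where on the right $G_K$ acts through the second factor only. We shall recover $V$ from these two fibres. This way of reading a representation from a Breuil--Kisin--Fargues module goes back to Fargues--Fontaine \cite[Chapter 10]{FF}; see also \cite{Du,Gao}.

\subsection{Continuity of the Galois action}

\begin{lemma}\label{cont}
The action of $G_K$ on $\bL_i$ is continuous.
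\end{lemma}

\begin{proof}
Bott periodicity gives $\bL_{i+2}\simeq\bL_i(1)$, so we may assume that $i$ is large. Put $X=\TCl(\sT_{\sO_C})$. The quotient $X/v^m$ is the finite limit of $H_{\sO_C}$ over $\mathbb{CP}^{m-1}\subset BS^1$. Modulo $p^n$, we may compute it with $\sO_{\ol K}$ in place of $\sO_C$ in the definition of $R_\infty$. The resulting ring is a filtered union of graded $R$-subalgebras, each fixed by an open subgroup of $G_K$. So every element of $\pi_i(X/(v^m,p^n))$ has an open stabilizer. The same then holds for its submodule $\pi_i(X/v^m)/p^n$.

The spectrum $X/u$ is bounded above. For large $i$ we therefore have $\pi_iX=\fM_i\otimes\Ainf$ and $\pi_{i+2m}X=u^m\pi_iX$. So $(\pi_iX)/\xi^m$ is a submodule of $\pi_i(X/v^m)$. This inclusion is the flat base change of an inclusion of finitely generated $\mS$-modules. By the Artin--Rees lemma, it is strict for the $p$-adic topologies. Hence the orbit maps of $G_K$ on $\fM_i\otimes\Ainf$ are $(p,\xi)$-adically continuous. The orbit maps on $\fM_i\otimes W_n(C^\flat)$ are then continuous for its natural Hausdorff topology. So the elements of the finite stable subset $\bL_i/p^n$ have open stabilizers.
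\end{proof}

\subsection{The comparison between $D_{\mathrm{dR}}(V)$ and $\HP(\sT_K/K)$}
The Hodge filtration is defined by letting $\Fil^j\HP_i$ be the image of $v^j\colon\HC^-_{i+2j}\to\HP_i$. For refined $\TC$, the next statement is \cite[Theorem 1.2]{M3}. In our situation it has a short direct proof.

\begin{prop}\label{dR}
The representation $V$ is de Rham, and $D_{\mathrm{dR}}(V)\simeq\HP_i(\sT_K/K)$ as filtered vector spaces. Moreover $\widehat M\otimes\BdR^+=D_{\mathrm{dR}}(V)\otimes_K\BdR^+$ inside $V\otimes\BdR$.
\end{prop}

\begin{proof}
The module $\Xi=\widehat M\otimes\BdR^+$ is a $G_K$-stable lattice in $V\otimes\BdR$. By \eqref{dRfibre}, $\xi^n\Xi/\xi^{n+1}\Xi\simeq\HP_i\otimes_KC(n)$. By Tate \cite{Tate}, $H^0(G_K,C(n))=H^1(G_K,C(n))=0$ for $n\neq0$. Using Lemma~\ref{cont}, we conclude that invariants lift uniquely from $\Xi/\xi$ to $\Xi$. So $\Xi^{G_K}\simeq\HP_i$ and $\Xi=\Xi^{G_K}\otimes_K\BdR^+$. This proves everything except the claim about the filtrations.

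Put $\Xi'=V\otimes\BdR^+$. Apply $\varphi^{-1}$ to \eqref{mucomp} and note that $\varphi^{-1}(\mu)$ is a unit in $\BdR^+$. This gives $\Xi'=\fM_i\otimes_\mS\BdR^+$. Now consider
\[
U=\pi_*\TCl(\sT/\bS[z])\otimes_\mS\BdR^+ .
\]
It is a finitely generated graded module over the noetherian ring $\BdR^+[u,v]/(uv-\xi)$, whose unique maximal homogeneous ideal is $(u,v)$. We have $U[1/v]_i=\Xi$ and $U[1/u]_i=\Xi'$, and $U[1/v]$ is torsion-free. By Proposition~\ref{basechange}(3) there is an exact sequence
\[
0\to U/u\to\HC^-_*(\sT_K/K)\otimes_KC\to U[u]\to0 ,
\]
up to a shift in the last term. Kaledin's degeneration theorem \cite{Kaledin} says that $v$ is injective on the middle term.

Let $U'\subset U$ be the $v$-power torsion. It maps to zero in $U/u$, so each $y\in U'$ has the form $uy'$. Here $y'\in U'$, because $U[1/v]$ is torsion-free. Thus $U'=uU'$, and $U'=0$ by the graded Nakayama lemma. So $U$ is torsion-free, $U/u=\HC^-_*\otimes_KC$, and $(u,v)$ is a regular sequence on $U$. It follows that $U=U[1/u]\cap U[1/v]$, and hence
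\[
v^jU_{i+2j}=\Xi\cap\xi^j\Xi' .
\]
In $\Xi/\xi\Xi$, the image of the left side is $\Fil^j\HP_i\otimes_KC$. Since $\Xi'=\sum_n\xi^{-n}\Fil^nD_{\mathrm{dR}}(V)\otimes_K\BdR^+$, the image of the right side is $\Fil^jD_{\mathrm{dR}}(V)\otimes_KC$.
\end{proof}

\subsection{The comparison between $D_{\mathrm{st}}(V)$ and $\TPl(\sT_k)$}
Put $\bM=\widehat M\otimes\Bcry^+\subset V\otimes\Bcry$. Since $\varphi(\xi)$ is a unit in $\Bcry^+$, the Frobenius gives an isomorphism $\varphi^*\bM\simeq\bM$. Let $\nu\colon\Bst^+\to\breve K_0$ be the extension of $\Acry\to W(\ol k)$ with $\nu(\ell)=0$. It commutes with $\varphi$. It also commutes with $G_K$, because it kills $\log[\epsilon]$.

\begin{thm}\label{st}
The representation $V$ is semi-stable, and $D_{\mathrm{st}}(V)=(\bM\otimes_{\Bcry^+}\Bst^+)^{G_K}$. The maps $\nu$ and \eqref{crysfibre} induce an isomorphism of $\varphi$-modules $D_{\mathrm{st}}(V)\simeq D_i$.
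\end{thm}

\begin{proof}
De Rham representations are potentially semi-stable \cite{Berger}. Choose a finite Galois extension $L/K$ over which $V$ is semi-stable, let $L_0$ be its maximal subfield unramified over $K_0$, and put $D_L=(V\otimes\Bst)^{G_L}$. The space $\widetilde D=\exp(\ell N)D_L$ is stable under $\varphi$ and killed by $N$. So it lies in $V\otimes\Bcry$, and an $L_0$-basis of it is a $\Bcry$-basis of $V\otimes\Bcry$. Since $\ell\in\BdR^+$, Proposition~\ref{dR} shows that $\widetilde D$ and $\bM$ span the same $\BdR^+$-lattice.

Let $Y\in\mathrm{GL}_d(\Bcry)$ be the transition matrix between a basis of $\widetilde D$ and a basis of $\bM$. Then $Y\in\mathrm{GL}_d(\BdR^+)$. Also $\varphi(Y)=FYF'$ for some $F,F'\in\mathrm{GL}_d(\Bcry^+)$, coming from the two Frobenius matrices. Hence $\varphi^n(Y)$ has entries in $\BdR^+$ for all $n\geq0$. By \cite[Th\'eor\`eme 5.3.7]{Fontaine}, if $y\in\Bcry$ and $\varphi^n(y)\in\BdR^+$ for all $n\geq0$, then $\varphi^2(y)\in\Bcry^+$. So $\varphi^2(Y)$ has entries in $\Bcry^+$, and by the Frobenius relation so does $Y$. The same applies to $Y^{-1}$. Therefore $\bM=\widetilde D\otimes_{L_0}\Bcry^+$, and
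\[
\bM\otimes_{\Bcry^+}\Bst^+=D_L\otimes_{L_0}\Bst^+\quad\text{inside }V\otimes\Bst .
\]
Applying $\nu$ and \eqref{crysfibre}, we get a $(\varphi,G_K)$-equivariant isomorphism $D_i\otimes_{K_0}\breve K_0\simeq D_L\otimes_{L_0}\breve K_0$. Taking $G_L$-invariants gives $D_i\otimes_{K_0}L_0\simeq D_L$. Taking $G_K$-invariants then gives $D_i\simeq D_L^{G_K}=D_{\mathrm{st}}(V)$. Since $\dim D_i=\dim V$, the representation $V$ is semi-stable.
\end{proof}

\subsection{The monodromy operator and the special fibre}
Theorem~\ref{st} gives an operator $N$ on $D_i$. We now construct it without using the lift $\sT$ of $\sT_k$.

\begin{prop}\label{monodromy}
The operator $N$ on $D_i$ depends only on the $\pgr(R/\pi)$-linear category $\sT_k$. It vanishes if $\Lambda=0$.
\end{prop}

\begin{proof}
For a quasiregular semiperfect ring $S$, the ring $\pi_0\TP(S)$ is naturally the Nygaard completion $\widehat{A}_{\mathrm{crys}}(S)$ of $\Acry(S)$ \cite[Theorem 8.17]{BMS2}. Choose $n$ with $p^{n-1}\geq[K:K_0]$. Then $y\mapsto y^{p^{n-1}}$ is a ring map $\sO_C/\pi\to\sO_C/p$. The Frobenius of $\Acry$ carries the $j$-th step of the Nygaard filtration into $p^j\Acry$, so it extends to a map $\widehat{A}_{\mathrm{crys}}(\sO_C/p)\to\Acry$. Composing, we get a $G_K$-equivariant ring map
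\[
\rho\colon\pi_0\TP(\sO_C/\pi)\longrightarrow\Acry .
\]
It restricts to $\varphi^n$ on $\Ainf$, and it lies over $\varphi^n$ on $W(\ol k)$. Put
\[
\bM'=\pi_i\TPl(\sT_{\sO_C/\pi})\otimes_{\pi_0\TP(\sO_C/\pi),\rho}\Bcry^+ .
\]
Reduction along $\sO_C/\pi\to\ol k$, the map $\nu$, and the isomorphism $\varphi^{n*}D_i\simeq D_i$ define a map
\[
\nu'\colon\bM'\otimes_{\Bcry^+}\Bst^+\longrightarrow D_i\otimes_{K_0}\breve K_0 .
\]
We have $A_\infty\otimes_{\sO_C}\sO_C/\pi=A_k\otimes_{R/\pi}R_\infty/\pi$, with $G_K$ acting on the second factor. So the $G_K$-module $\bM'$ and the map $\nu'$ are constructed from $\sT_k$ alone.

By Proposition~\ref{basechange}(1) and the freeness of $M_*[1/p]$, we have $\bM'=\varphi^{n*}\bM$. The $n$-th power of the Frobenius identifies this module with $\bM$. This identification is $\Bcry^+$-linear and $G_K$-equivariant, and it carries $\nu'$ to $\nu$. By Theorem~\ref{st}, $\nu'$ therefore maps $(\bM'\otimes\Bst^+)^{G_K}$ isomorphically onto $D_i$, and $N$ is the transport of $1\otimes N$. This description involves only $\sT_k$.

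If $\Lambda=0$, then $\TP(\sT_k\otimes_k\sO_C/\pi)=\TP(\sT_k)\otimes_{\TP(k)}\TP(\sO_C/\pi)$. So $\bM'$ has a $G_K$-invariant basis, and $N=0$.
\end{proof}

\subsection{The proof of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Parts (1), (2) and (3) are Theorem~\ref{BK}, Theorem~\ref{etale} and Proposition~\ref{special}. For (4) we use the semicontinuity argument of \cite{BMS1}. For a finitely generated $\mS/p^n$-module $Q$, d\'evissage to $k[[z]]$-modules gives
\[
\len_W Q/z-\len_WQ[z]=\len_{W(C^\flat)}Q\otimes_\mS W(C^\flat).
\]
Taking $Q=M_i/p^n$, we get $\len\bL_i/p^n\leq\len M_i/(z,p^n)$. The modules $\bL_i$ and $M_i/z$ have the same rank, so the inequality also holds for their torsion submodules. Finally, $(M_i/z)_{\mathrm{tors}}$ embeds in $(\pi_i\TPl(\sT_k))_{\mathrm{tors}}$, and $\len T/p^n=\len T[p^n]$ for a $W$-module $T$ of finite length.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
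By Theorem~\ref{st}, $V_i$ is semi-stable with $D_{\mathrm{st}}(V_i)\simeq D_i$. By Proposition~\ref{dR},
\[
D_i\otimes_{K_0}K\simeq D_{\mathrm{dR}}(V_i)\simeq\HP_i(\sT_K/K),
\]
and the second isomorphism is filtered. With Proposition~\ref{monodromy}, this proves (1) and (2). For (3), let $\sT'$ be a semi-stable category of any type, with an equivalence $\sT_K\simeq\sT'_K$. The class of this equivalence in $\pi_0\bK(\Fun(\sT_C,\sT'_C))$ is $G_K$-invariant. So the isomorphism on $\pi_i\bT$ given by Proposition~\ref{isogeny}(1) is $G_K$-equivariant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Corollary~\ref{iff}, the trace gives a $G_K$-equivariant isomorphism $\pi_i\bK(\sT_C)[1/p]\simeq V_i$, and it gives $\pi_i\bK(\sT_C)\simeq\bL_i$ in the integral case. Now apply Theorem~\ref{thmB}(2). If $\Lambda=0$, then $\TPl(\sT_k)=\TP(\sT_k)$ and $N=0$ on $D_i$. Taking kernels of $N$ on both sides gives the isomorphism over $\Bcry$. Categories with a geometric realization satisfy the hypothesis by Proposition~\ref{kunex}.
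\end{proof}

\end{document}
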